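\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\F}{\mathbb{F}}
\newcommand{\ul}{\mathfrak{u}}
\newcommand{\vl}{\mathfrak{v}}
\newcommand{\opH}{\operatorname{H}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}

\begin{document}

\title[Cohomology for the odd primary Steenrod algebra]
{Fourth, fifth and sixth cohomology for the odd primary Steenrod algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime and $\mathcal A$ be the mod $p$ Steenrod algebra. The groups $\Ext^{s,t}_{\mathcal A}(\F_p,\F_p)$ form the $s$-line of the Adams spectral sequence, and they have been known for all $t$ only when $s\leq 3$. We determine them for all $t$ when $s=4$ and $p\geq 5$, and when $s=5,6$ and $p\geq 7$. Their dimensions are given by closed formulas in the base $p$ digits of $\lfloor t/(2p-2)\rfloor$. The proof rests on calculations in the cohomology of a Borel subgroup of a general linear group.
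\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Since the work of Adams \cite{Ada}, a basic problem in stable homotopy theory has been to describe the cohomology $\Ext^{s,t}_{\mathcal A}(\F_p,\F_p)$ of the Steenrod algebra. For odd $p$, calculations in a finite range of stems were made by May \cite{May} and Nakamura \cite{Nak}. The Hopf and Kervaire invariant problems, and the detection of infinite families, call for a different kind of information: one fixes $s$ and asks for all $t$ at once. The table records the progress on this question.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ccc}
Line & $p=2$ & $p$ odd \\ \hline
$s\leq 2$ & Adams \cite{Ada} & Liulevicius \cite{Liu} \\
$s=3$ & Wang \cite{Wan} & Aikawa \cite{Aik} \\
$s=4$ & Lin \cite{Lin} & partial results \\
$s=5$ & Lin \cite{Lin}, Chen \cite{Che} & partial results \\ \hline
\end{tabular}
\end{center}

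To our knowledge, no line has been completed at odd primes since Aikawa's paper of 1980. The state of the $4$-line is described by Wang, Wang and Zhang \cite{WWZ}, who study four families on it.

We determine the lines $s=4,5,6$ at every prime $p>s$ (Theorem~\ref{T:main}). The answer has the following form. Write $t=k+2(p-1)m$ with $0\leq k<2(p-1)$, and cut the base $p$ expansion of $m$ at its zeros into words. Each word contributes an explicit polynomial in a variable $\tau$, and the dimension of $\Ext^{s,t}$ is the coefficient of $\tau^s$ in their product. Our results describe the additive structure. The finitely many cases with $p\leq s$ are not treated.

Several ingredients come from earlier work. The description of the dual Steenrod algebra by unipotent matrices can be found in \cite{Yam}. We combine it with May's filtration, in the form given in \cite[3.2]{Rav}, and with van der Kallen's Witt vector class \cite{vdK}. The rank one reduction is due to Demazure \cite{Dem} and was applied to the cohomology of Borel subgroups by Andersen \cite{And}. Bendel, Nakano and Pillen \cite{BNP} combined it with estimates on sums of roots to obtain conditions on $p$ that do not grow with the rank. We need such an estimate because our matrices have unbounded size.

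Section 2 expresses $\Ext^{s,t}$ through the cohomology of the unitriangular group with coefficients in symmetric powers $S^j$ of a coadjoint module. Section 3 gives closed formulas for $j=0,1$ on every line below $p$. The contributions of $j=2,3$ are found in Section 4, and the main theorem is assembled in Section 5. The Appendix tabulates the $4$-line.

\subsection{\bf Notation:} Our reference for algebraic groups is \cite{Jan}.
\begin{enumerate}
\item $p$: an odd prime; $q=2(p-1)$; $\F=\F_p$; $\Ext^{s,t}=\Ext^{s,t}_{\mathcal A}(\F,\F)$.

\item $U$: the group scheme of upper unitriangular matrices indexed by $0,1,2,\dots$, with coordinate functions $u_{xy}$ and Lie algebra $\ul$.

\item $V$: the natural $U$-module, with basis $a_0,a_1,\dots$; $V'=V/\F a_0$.

\item $\vl$: the strictly upper triangular matrices indexed by $1,2,\dots$. The group $U$ acts by conjugation after row and column $0$ are deleted.

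\item $S=\bigoplus_j S^j=\F[b_{xy}:1\leq x<y]$: the coordinate ring of $\vl$; $b_x=b_{x,x+1}$.

\item $n=(k;n_0,n_1,\dots)$: a \emph{weight}, that is, a finitely supported sequence of integers, where $n_{-1}=k$. The elements $u_{xy}$ and $b_{xy}$ have $n_w=1$ for $x\leq w<y$, and $a_y$ has $n_w=1$ for $-1\leq w<y$. Their other entries are zero.

\item $|n|=\sum_{x\geq 0}n_x$. The $n_x$ with $x\geq0$ are the \emph{digits} of $n$. A weight is \emph{small} if its digits lie in $\{0,\dots,p-1\}$.

\item $\opH^{i,j}(n)=\opH^i(U,S^j\otimes S^k(V))_n$, and $d^{i,j}(n)$ is its dimension.

\item $z=z(n)$: the sequence $z_x=x+n_x-n_{x-1}$, $x\geq 0$. Thus $z_x=x$ for large $x$. We write $\ep_x$ for the $x$th unit sequence.

\item $\ell(z)$: the number of pairs $x<y$ with $z_x>z_y$. We call $z$ an \emph{arrangement} if it is a reordering of $(-k,1,2,3,\dots)$.

\item A \emph{link} of $z$ is a pair $1\leq x<y$ such that $w=z-\ep_x+\ep_y$ is an arrangement. Its \emph{length} is $\ell(w)$.
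\end{enumerate}
A given weight involves only finitely many variables. We may therefore always restrict the indices to $0,\dots,N$ for a sufficiently large $N$.

\section{Relationship between $\Ext$ and $U$-cohomology}

\subsection{\bf The Lie algebra complex:} The Chevalley--Eilenberg complex of $\ul$ with coefficients in $S\otimes S(V)$ is
$$K=\Lambda(h_{xy}:0\leq x<y)\otimes S\otimes \F[a_0,a_1,\dots].$$
Its differential is the derivation
\begin{gather*}
dh_{xy}=-\sum_{x<w<y}h_{xw}h_{wy},\qquad da_y=\sum_{x<y}h_{xy}a_x,\\
db_{xy}=\sum_{x<w<y}(b_{xw}h_{wy}-h_{xw}b_{wy}).
\end{gather*}
Here $h_{xy}$ has the weight of $u_{xy}$, and we put $h_x=h_{x,x+1}$. Let $K^{i,j}_n$ be spanned by the monomials of weight $n$ with $i$ factors $h$ and $j$ factors $b$. Such a monomial has \emph{total degree} $k+i+2j$ and \emph{internal degree} $k+q\sum_{x\geq 0}n_xp^x$.

\begin{lem}\label{L:Lie} If $n$ is small, then $\opH^{i,j}(n)\cong \opH^i(K^{\bullet,j}_n)$.
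\end{lem}

\begin{proof} By the PBW theorem, the map from the enveloping algebra of $\ul$ to the distribution algebra of $U$ is bijective in small weights, since only divided powers of order less than $p$ occur there. All weights of the coefficient module have nonnegative digits. Hence the standard complexes of the two algebras coincide in weight $n$.
\end{proof}

\subsection{\bf The Witt vector class:} Let $P_*=\F[t_1,t_2,\dots]$ be the polynomial part of the dual Steenrod algebra, with $\Delta t_m=\sum_i t_i\otimes t_{m-i}^{p^i}$, and let $G=\operatorname{Spec}P_*$. The map
$$\pi:\F[U]\to P_*,\qquad u_{xy}\mapsto t_{y-x}^{p^x},$$
is a surjection of Hopf algebras preserving internal degrees. It identifies $G$ with the subgroup of $U$ defined by $u_{x+1,y+1}=u_{xy}^p$. For odd $p$ the Cartan--Eilenberg spectral sequence collapses \cite[Thm. 4.4.3]{Rav}, so that
\begin{equation}\label{E:CE}
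\Ext^{s,t}\cong\bigoplus_{k}\opH^{s-k}(G,S^k(V))_t,
\end{equation}
where the subscript denotes internal degree.

Let $F$ raise each entry of a matrix to the $p$th power. Over $\mathbb Z$ the formula $F(gg')=F(g)F(g')+p\,c(g,g')$ defines a strictly upper triangular matrix $c$ of polynomials. Associativity gives
$$F(g)c(g',g'')+c(g,g'g'')=c(g,g')F(g'')+c(gg',g'').$$
Modulo $p$ it follows that $\gamma(g,g')=c(g,g')F(gg')^{-1}$ is a $2$-cocycle on $U$, where $g$ acts through conjugation by $F(g)$. This is the Witt vector class of \cite[\S4]{vdK}. For $g$ in $G$, the matrix $F(g)$ is obtained from $g$ by deleting row and column $0$. After raising its indices by one, we may therefore regard $\gamma$ as a $2$-cocycle on $G$ with values in $\vl$.

For $j<p$, embed $S^j$ in $(\vl^*)^{\otimes j}$ by averaging over the symmetric group. Restriction to $G$, cup product with $\gamma^{\cup j}$ and contraction define a map of Hochschild complexes
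$$\Psi:\bigoplus_{j<p}C^{\bullet-2j}(U,S^j\otimes S^k(V))\to C^\bullet(G,S^k(V)),$$
which preserves internal degrees.

\subsection{} We now compare the two sides of $\Psi$.

\begin{prop}\label{P:compare} Let $s<p$, and write $t=k+q\sum_{x\geq0}n_xp^x$ with $0\leq k<q$ and $0\leq n_x<p$. Then
$$\Ext^{s,t}\cong\bigoplus_{k+i+2j=s}\opH^{i,j}(n).$$
\end{prop}

\begin{proof} The internal degrees in the $k$th summand of (\ref{E:CE}) are congruent to $k$ modulo $q$. Since $s<q$, only the stated $k$ contributes.

Put increasing multiplicative filtrations on $\F[U]$, $S$ and $S(V)$ by setting
$$\|u_{xy}\|=2(y-x)-1,\qquad \|b_{xy}\|=p\,\|u_{xy}\|,\qquad \|a_y\|=2y+1.$$
In the associated graded objects the $u_{xy}$ are primitive and the coactions on $S$ and $S(V)$ are trivial. Give $P_*$ the quotient filtration. The monomials in the $u_{xy}$ with exponents less than $p$ map to a basis of $P_*$, and replacing $u_{xy}^p$ by $u_{x+1,y+1}$ lowers the filtration. Hence $\operatorname{gr}P_*=\F[u_{xy}]/(u_{xy}^p)$. Its cohomology is the exterior algebra on the classes $h_{xy}=[u_{xy}]$ tensored with the polynomial algebra on the classes of
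$$\tilde b_{xy}=\sum_{0<r<p}\frac1p\binom pr u_{xy}^r\otimes u_{xy}^{p-r}.$$
Identifying $\tilde b_{xy}$ with $b_{x+1,y+1}$, we see that the associated graded of the target of $\Psi$ has as cohomology the part of the vector space $K$ with $k$ factors $a$.

Restrict the source of $\Psi$ to weight $n$. Since $n$ is small, no $p$th power of a $u_{xy}$ and no $\tilde b_{xy}$ can occur there. The associated graded of the source thus has cohomology $\bigoplus_{j<p}K^{\bullet,j}_n$.

Before the shift of indices, the $(x,y)$ entry of $\gamma$ has $p$ times the weight of $u_{xy}$. A monomial of this weight with $r$ factors has filtration $2p(y-x)-r$. Here $r\geq p$, with equality only if all factors are $u_{xy}$. The leading term of this entry is therefore $\tilde b_{xy}$. It follows that $\Psi$ preserves the filtrations and induces the inclusion $\bigoplus_{j<p}K^{\bullet,j}_n\subseteq K$ on the cohomology of the associated graded complexes.

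The only small weight with the given $k$ and $t$ is $n$. In internal degree $t$, the cokernel of the inclusion is thus spanned by monomials having either a digit at least $p$ or $j\geq p$. These have total degree at least $p$. The filtrations are finite in each bidegree, so the cone of $\Psi$ has no cohomology in total degrees less than $p$.
\end{proof}

\subsection{\bf Words:} Let $n$ be small. A maximal run of nonzero digits that starts at a position $x\geq 1$ is an \emph{interior word} of $n$. The \emph{initial word} is $(k;n_0\cdots n_{r-1})$, where $n_r$ is the first zero digit. It may be empty, in which case we write $(k;)$. For example, $(1;2,1,0,0,1,3,1,0,\dots)$ has initial word $(1;21)$ and one interior word $131$.

Regard each word as a weight, with $k=0$ for interior words, and set
$$P_\om(\tau)=\sum_{i,j}d^{i,j}(\om)\,\tau^{k+i+2j}.$$
The weight of every generator of $K$ is supported on an interval. Hence
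\begin{equation}\label{E:Kunneth}
K_n\cong\bigotimes_\om K_\om
\end{equation}
as complexes, where $\om$ runs over the words of $n$. The complex of an interior word does not depend on its position. Up to isomorphism it is also unchanged when the word is reversed, by the diagram automorphism in type $A$.

\section{Rank one reductions}

\subsection{\bf Root sums:} The following estimate is the reason that no condition relating $p$ and $N$ is needed.

\begin{lem}\label{L:bound} If $K$ has a monomial of weight $n$ and total degree $s$, then $z_x-z_y\leq s$ for all $x<y$.
\end{lem}

\begin{proof} Put $c_x=n_{x-1}-n_x$, so that $z_x-z_y=(c_y-c_x)-(y-x)$. Each factor $b$ contributes at most $2$ to $c_y-c_x$. Each factor $a$ or $h$ contributes at most $1$, except for $h_{xy}$, which contributes $2$ and occurs at most once. Thus $c_y-c_x\leq s+1$.
\end{proof}

If $w$ is an arrangement and $w_r=-k$, then the monomial
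\begin{equation}\label{E:kappa}
\kappa_w=a_r^k\prod_{x<y,\ w_x>w_y}h_{xy}
\end{equation}
has $\ell(w)$ factors $h$, and its weight corresponds to $w$. Similarly, a link $(x,y)$ of $z$ gives a monomial $b_{xy}\kappa_w$ whose weight corresponds to $z$.

\subsection{} Let $B=TU$ be the upper triangular subgroup of $GL_{N+1}$. As in \cite{Jan}, its roots are taken to be negative. The simple roots are then $\ep_{x+1}-\ep_x$, with minimal parabolic subgroups $P(x)$, and we may take $\rho=\sum x\ep_x$. The weight $n$ is the character $\rho-z$ of $T$. Labeling weight spaces by $z$, we have for any $B$-module $M$
$$\opH^i(U,M)_z\cong\opH^i(B,M\otimes(z-\rho)).$$
Call $z$ \emph{tame} if $z_x-z_y\leq p$ for all $x<y$.

\begin{lem}\label{L:Dem} \
\begin{itemize}
\item[(a)] Let $M$ be a $P(x)$-module. If $z_x=z_{x+1}$, then $\opH^\bullet(U,M)_z=0$. If $0<z_x-z_{x+1}\leq p$, then $\opH^i(U,M)_z\cong\opH^{i-1}(U,M)_{z'}$, where $z'$ is obtained by interchanging $z_x$ and $z_{x+1}$.
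\item[(b)] Let $I$ be an interval, and let $M$ be a $P(x)$-module whenever $x,x+1\in I$. If $z$ is tame and has two equal entries in $I$, then $\opH^\bullet(U,M)_z=0$.
\item[(c)] Let $z$ be tame. Then $\opH^i(U,S^k(V))_z\cong\F$ if $z$ is an arrangement and $i=\ell(z)$. It is zero otherwise.
\end{itemize}
\end{lem}

\begin{proof} (a) Use the spectral sequence \cite[I.4.5, I.4.8]{Jan}
$$\opH^r(P(x),M\otimes R^m\ind_B^{P(x)}(z-\rho))\Rightarrow\opH^{r+m}(B,M\otimes(z-\rho)).$$
By \cite[II.5.2, II.5.3]{Jan}, all the $R^m\ind$ vanish in the first case. In the second case the only nonzero one is $R^1$ for $z$ and $R^0$ for $z'$, and these two modules are isomorphic.

(b) Interchanging two adjacent entries that are in decreasing order preserves tameness and lowers $\ell$ by one. Sort the entries in $I$ by such steps and apply (a).

(c) Sort all of $z$ in the same way. We may then assume that $z$ is strictly increasing, so that $z-\rho$ is dominant. By Kempf's theorem the group is $\opH^i(GL_{N+1},S^k(V)\otimes H^0(z-\rho))$. Since $S^k(V)=H^0(k\ep_N)$, by \cite[II.4.13]{Jan} this is $\F$ if $i=0$ and $z-\rho=-k\ep_0$, and it is zero otherwise.
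\end{proof}

\subsection{\bf The cases $j=0,1$:} Part (a) of the next theorem is a form of Kostant's theorem \cite{Kos}. For interior weights and $i=1$, part (b) is the type $A$ case of the calculation of $\opH^1(\ul,\ul^*)$ in \cite{AR} and \cite{BNP}.

\begin{thm}\label{T:j01} Let $n$ be small and $z=z(n)$.
\begin{itemize}
\item[(a)] Let $k+i<p$. Then $d^{i,0}(n)=1$ if $z$ is an arrangement with $\ell(z)=i$, and $d^{i,0}(n)=0$ otherwise.
\item[(b)] Let $k+i+2<p$, and let $L$ be the number of links of $z$. Then $d^{i,1}(n)=0$ unless $L>0$ and $i$ is the greatest length of a link. In that case
$$d^{i,1}(n)=\begin{cases} L&\text{if $z$ is an arrangement},\\ 1&\text{if $z$ is not an arrangement and $L$ is odd},\\ 0&\text{otherwise}.\end{cases}$$
\end{itemize}
\end{thm}

\begin{proof} If the relevant space $K^{i,j}_n$ is zero, then so is the cohomology. By (\ref{E:kappa}) the stated formula also gives zero. By Lemma~\ref{L:bound} we may therefore assume that $z_x-z_y\leq p-1$ for all $x<y$. Part (a) now follows from Lemma~\ref{L:Dem}(c).

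For (b), note that every $z-\ep_x+\ep_y$ with $x<y$ is tame. The $B$-module $S^1$ has composition factors $\F b_{xy}$. By Lemma~\ref{L:Dem}(c), $\opH^\bullet(U,\F b_{xy}\otimes S^k(V))_z$ is zero unless $(x,y)$ is a link. For a link it is one-dimensional, and its degree is the length of the link.

Let $(x,y)$ be a link, and put $\mu=z_x$ and $\nu=z_y$. Then
\begin{equation}\label{E:gen}
\sum_{r=0}^N\tau^{z_r}-\Big(\tau^{-k}+\sum_{r=1}^N\tau^r\Big)=(\tau-1)(\tau^{\mu-1}-\tau^{\nu}).
\end{equation}

\noindent{\it Case 1}: $z$ is an arrangement. Then $\mu=\nu+1$, and passing to $z-\ep_x+\ep_y$ interchanges two consecutive values. All links have length $\ell(z)-1$. No cancellation is possible, and the claim follows.

\smallskip
\noindent{\it Case 2}: $z$ is not an arrangement. Then $\mu\neq\nu+1$, and (\ref{E:gen}) shows that $\mu$ and $\nu$ are the same for all links. Let $X$ and $Y$ be the sets of positions at which $z$ takes the values $\mu$ and $\nu$. The links are exactly the pairs $1\leq x<y$ in $X\times Y$. Either $X$ and $Y$ are disjoint with at most two elements each, or $X=Y$ has at most three elements. The values $\mu-1$ and $\nu+1$ do not occur in $z$, so the length of the link $(x,y)$ is
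\begin{equation}\label{E:length}
\ell(z)+\#\{x'\in X:x'<x\}+\#\{y'\in Y:y'>y\}.
\end{equation}

We use two filtrations of $S^1$. The first has as its factors the rows $R_x=\langle b_{xy}:y>x\rangle$. Up to a character, $R_x$ is the natural module for the block with indices greater than $x$. It is therefore a $P(w)$-module for $w>x$. The second has as its factors the columns $C_y=\langle b_{xy}:1\leq x<y\rangle$. Likewise, $C_y$ is a $P(w)$-module for $1\leq w\leq y-2$.

If row $x$ contains two links, then $z$ has two equal entries to the right of $x$. By Lemma~\ref{L:Dem}(b), $\opH^\bullet(U,R_x\otimes S^k(V))_z=0$. Only the rows with exactly one link can contribute. There are at most two of these, and their number is congruent to $L$ modulo $2$. If there are none, the cohomology vanishes.

Suppose there is one such row. The cohomology is then one-dimensional, and its degree is the length of the link in that row. Either this is the only link, or $L=3$. In the latter case (\ref{E:length}) shows that it has length $\ell(z)+1$, while the other two have lengths $\ell(z)$ and $\ell(z)+1$.

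Suppose finally that there are two such rows $x_1<x_2$. Then both links lie in the column $y=\max Y$. Since $1\leq x_1<x_2<y$ and $z_{x_1}=z_{x_2}$, Lemma~\ref{L:Dem}(b) gives $\opH^\bullet(U,C_y\otimes S^k(V))_z=0$. The other columns contain no link, so the cohomology vanishes.
\end{proof}

\subsection{} The first cases will be needed explicitly.

\begin{cor}\label{C:low} Let $p\geq5$. For interior words, the nonzero $d^{i,0}$ with $i\leq3$ and $d^{i,1}$ with $i\leq 2$ are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l||l|l|}
\hline
$1$ & $d^{1,0}=d^{0,1}=1$ & $22,\ 131$ & $d^{3,0}=1,\ d^{2,1}=2$\\
$12,\ 21$ & $d^{2,0}=d^{1,1}=1$ & $2,\ 11$ & $d^{1,1}=1$\\
$123,\ 321,\ 212$ & $d^{3,0}=d^{2,1}=1$ & $13,\ 31,\ 112,\ 121,\ 211$ & $d^{2,1}=1$\\
\hline
\end{tabular}
\end{center}
\end{cor}

\begin{proof} We have $n_x=\sum_{y\leq x}(z_y-y)$. Up to translation, the arrangements with at most three inversions that give a single word are
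$$(1,0),\ (1,2,0),\ (2,0,1),\ (1,2,3,0),\ (3,0,1,2),\ (2,0,3,1),\ (2,1,0),\ (1,3,0,2).$$
Their words are $1$, $12$, $21$, $123$, $321$, $212$, $22$, $131$. Their links are the pairs $x<y$ with $z_x=z_y+1$.

For the remaining words use Case 2 above, with the word placed far from position $0$. Then $L$ is odd in exactly three situations.
\begin{itemize}
\item[(i)] $X=Y$. Here $i=\ell(z)+1$. The sorted sequence gives $11$. One adjacent transposition gives $211$, $112$, or a weight with two words.
\item[(ii)] The positions occur in the order $XYXY$. Here $i=\ell(z)+1$, and $\ell(z)\leq1$ forces the word $121$.
\item[(iii)] The positions occur in the order $YXYX$. Here $i=\ell(z)$, and $\ell(z)\leq 2$ forces $\mu>\nu$. Each entry strictly between $\nu$ and $\mu$ adds an inversion. With no such entry we get $2$ or a weight with two words. With one such entry we get $13$ or $31$.\qedhere
\end{itemize}
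\end{proof}

\section{Higher symmetric powers}

\subsection{\bf Invariants:} For $x\geq1$ let $S_x=S/b_xS$. This is the coordinate ring of the nilradical of a minimal parabolic subalgebra of $\mathfrak{gl}(V')$, so it is a $P(x)$-module.

\begin{lem}\label{L:inv} \
\begin{itemize}
\item[(a)] $S^U=\F[b_1,b_2,\dots]$.
\item[(b)] For $x\geq2$, the algebra $S_x^U$ is generated by the $b_y$ with $y\neq x$ and by
$f_x=b_{x-1,x}b_{x,x+2}+b_{x-1,x+1}b_{x+1,x+2}$.
\item[(c)] $(S\otimes V'\otimes V')^U$ is free over $S^U$ on $a_1\otimes a_1$ and $a_1\otimes a_2-a_2\otimes a_1$.
\end{itemize}
\end{lem}

\begin{proof} Extend scalars to $\overline{\F}$, and let $E_{xy}$ be the matrix units.

(a) The $B$-orbit of $E=\sum_{y\geq1}E_{y,y+1}$ is dense in $\vl$. Two nonzero $U$-invariant rational functions of the same weight are therefore proportional. The weights of the $b_y$ form a basis of the root lattice of $GL(V')$. So an invariant weight vector in $S$ is a multiple of a Laurent monomial in the $b_y$, and hence of a monomial.

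(b) The listed functions are invariant; $f_x$ is the $(x-1,x+2)$ entry of the square of a matrix. They are irreducible, and their weights again form a basis of the root lattice. It suffices to find a dense $B$-orbit in the hyperplane $b_x=0$. The matrix $E'=E-E_{x,x+1}+E_{x,x+2}$ has two Jordan blocks, namely $\langle a_{x+1}\rangle$ and
$$a_N\mapsto\cdots\mapsto a_{x+2}\mapsto a_x+a_{x+1}\mapsto a_{x-1}\mapsto\cdots\mapsto a_1.$$
Its centralizer in $\mathfrak{gl}(V')$ has dimension $N+2$. It contains the projection onto the first block, which sends $a_x$ to $-a_{x+1}$ and so is not upper triangular. The upper triangular centralizer thus has dimension at most $N+1$. The orbit of $E'$ then has dimension at least $\dim\vl-1$, as required.

(c) Let $M=V'\otimes V'$. An invariant weight vector is a map $\phi:\vl\to M$ that is $B$-equivariant up to a character. The vector $\phi(E)$ is killed by the elements $E$ and $E^2$ of $\vl$. Identify $M$ with the dual of $\overline\F[\xi,\eta]/(\xi^N,\eta^N)$, so that these elements act as the transposes of $\xi+\eta$ and $\xi^2+\eta^2$. The ideal they generate has codimension two. Hence $\phi(E)$ lies in the span of the two listed $U$-invariant vectors. This span is $B$-stable, so by density it contains the image of $\phi$.
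\end{proof}

\subsection{\bf An exact sequence:} On the subalgebra of $K$ generated by the $h_{xy}$ and $b_{xy}$ with $x\geq1$, let $\beta$ be the odd derivation with $\beta(h_{xy})=b_{xy}$ and $\beta(b_{xy})=0$. This is the Koszul part of the differential of the Weil algebra \cite{Car}.

\begin{prop}\label{P:Koszul} Let $\om$ be an interior word.
\begin{itemize}
\item[(a)] $d^{0,j}(\om)=1$ if $|\om|=j$, and $d^{0,j}(\om)=0$ otherwise.
\item[(b)] $\sum_{i+j=r}(-1)^id^{i,j}(\om)=0$ for every $r$.
\end{itemize}
\end{prop}

\begin{proof} Part (a) is Lemma~\ref{L:inv}(a). For (b), choose $w$ with $n_w\neq0$. Let $\iota$ be the odd derivation with $\iota(b_{xy})=h_{xy}$ for $x\leq w<y$ that kills all other generators. On generators one checks that $\beta^2=0$ and that $\beta$ and $\iota$ anticommute with $d$. Moreover, $\beta\iota+\iota\beta$ is multiplication by $n_w$, which is a unit in $\F$. Hence $\beta$ induces an exact sequence
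$$0\to\opH^{r,0}(\om)\to\opH^{r-1,1}(\om)\to\cdots\to\opH^{0,r}(\om)\to0.\qedhere$$
\end{proof}

The case $r=3$ determines $d^{1,2}$ from Corollary~\ref{C:low}. For the $6$-line we need $d^{2,2}$, and the case $r=4$ reduces this to $d^{1,3}$.

\subsection{} For an interior word $\om$, define $\delta(\om)$ as follows.
\begin{itemize}
\item If $|\om|=5$ and $\om$ has at least two digits, then $\delta(\om)$ is the number of maximal runs of digits $\geq 2$ in $\om$.
\item If $\om\in\{123,\,321,\,132,\,231,\,141,\,1131,\,1311\}$, then $\delta(\om)=1$.
\item In all other cases $\delta(\om)=0$.
\end{itemize}

\begin{prop}\label{P:13} Let $p\geq7$ and let $\om$ be an interior word. Then $d^{1,3}(\om)=d^{0,4}(\om)+\delta(\om)$.
\end{prop}

\begin{proof} Let $r$ be the number of digits of $\om$, and place $\om$ far from position $0$. We call $y-x$ the height of $h_{xy}$ and $b_{xy}$. If $|\om|<4$, then $K^{1,3}_\om=0$.

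\smallskip
\noindent{\it Case 1}: $|\om|=4$. The space $K^{1,3}_\om$ has one monomial for each choice of the factor $h_x$, and all of them are cocycles. The coboundaries are spanned by the differences of consecutive ones. Thus $d^{1,3}=1$.

\smallskip
\noindent{\it Case 2}: $|\om|=5$. If $r=1$, then $K^{1,3}_\om=0$, so let $r\geq2$. The complex $K^{\bullet,3}_\om$ lies in degrees $0,1,2$, and $d^{0,3}=0$. In degree $2$ it has a basis of monomials $m_{xy}$, $x<y$, with exterior part $h_xh_y$. The formulas for $dh_{x,x+2}$ and $db_{x,x+2}$ show that $m_{x,x+1}$ is a coboundary, and so is $m_{xy}-m_{x+1,y}$ for $y>x+1$. Hence $d^{2,3}=0$.

Let $A$ be the number of digits $\geq2$, let $A'$ be the number of these that are not at an end of $\om$, and let $A''$ be the number of adjacent pairs of them. A monomial in degree $1$ has one factor of height two. A monomial in degree $0$ has either one factor of height three, or two factors of height two, which may be disjoint, overlapping or equal. Counting gives
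\begin{gather*}
\dim K^{0,3}_\om=(r-2)+\binom{r-2}2+A'+A'',\\
\dim K^{1,3}_\om=(r-1)^2+A+A',\qquad \dim K^{2,3}_\om=\binom r2.
\end{gather*}
Therefore $d^{1,3}=A-A''=\delta(\om)$.

\smallskip
\noindent{\it Case 3}: $|\om|\geq6$. We may assume $K^{1,3}_\om\neq0$, as this holds for the seven listed words. By Lemma~\ref{L:bound}, $z$ is tame.

First observe that the only weight $n$ with $k=n_0=0$, $|n|\geq5$ and $d^{1,2}(n)\neq0$ among the small weights is the word $131$, for which $d^{1,2}=1$. For a single word this follows from $d^{1,2}=d^{2,1}-d^{3,0}$ and Corollary~\ref{C:low}. For several words, (\ref{E:Kunneth}), Corollary~\ref{C:low} and Proposition~\ref{P:Koszul}(a) force $|n|\leq4$.

Choose any $x$ with $z_x-z_{x+1}=2n_x-n_{x-1}-n_{x+1}-1\geq0$. The position of the first maximal digit is one choice. Let $\om^-$ be obtained from $\om$ by lowering $n_x$ by one, and $\om'$ by replacing $n_x$ with $n_{x-1}+n_{x+1}+1-n_x$. Apply Lemma~\ref{L:Dem}(a) to the last term of $0\to b_xS\to S\to S_x\to0$. If $z_x=z_{x+1}$, we obtain
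\begin{equation}\label{E:iso}
\opH^{i,j}(\om)\cong\opH^{i,j-1}(\om^-).
\end{equation}
If $z_x>z_{x+1}$, we obtain a long exact sequence
\begin{equation}\label{E:les}
\opH^{i,j-1}(\om^-)\to\opH^{i,j}(\om)\to\opH^{i-1}(U,S^j_x)_{\om'}\to\opH^{i+1,j-1}(\om^-).
\end{equation}

Suppose $d^{1,3}(\om)\neq0$. Then either $\om^-=131$, or $\om'$ is the weight of an invariant in $S_x^3$. In the first case $\om$ is $231$, $132$, $141$, $1131$ or $1311$. In the second case, by Lemma~\ref{L:inv}(b), the invariant is $b_{x-1}^{\,a}b_{x+1}^{\,c}f_x^{\,e}$ times $3-a-c-2e$ factors $b_y$ with $|y-x|\geq2$. Then
\begin{equation}\label{E:shape}
(n_{x-1},n_x,n_{x+1})=(a+e,\ a+c+e+1,\ c+e),\qquad|\om|=4+a+c+e.
\end{equation}
Up to reversal, the two cases leave the words $231$, $1131$, $141$, $123$, $34$ and $241$.

For $231$ and $1131$, apply (\ref{E:iso}) at the first digit to get $d^{1,3}=d^{1,2}(131)=1$. For $141$, take $x$ at the middle digit. Then $\om'$ has a negative digit, and (\ref{E:les}) gives the same conclusion.

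For $123$, take $x$ at the last digit. Then $\om^-=122$, and the third term of (\ref{E:les}) is $\opH^{i-1,j}(12)$. Hence $d^{1,3}(123)\leq d^{0,3}(12)=1$. The word $122$ has $z=(1,2,2,1)$ up to translation. This has two links, so $d^{3,1}(122)=0$. Consequently $d^{2,2}(123)\geq d^{1,2}(12)=1$. Since $123$ is an arrangement with three inversions, its $d^{4,0}$ and $d^{3,1}$ vanish. Proposition~\ref{P:Koszul} now gives $d^{1,3}(123)=d^{2,2}(123)$, and so both equal $1$.

For $34$, take $x$ at the first digit. Then $\om^-\neq131$ and (\ref{E:shape}) fails, so $d^{1,3}=0$.

Finally, place $241$ at positions $1,2,3$. A basis of $K^{1,3}_{241}$ is
\begin{gather*}
h_{14}b_{13}b_{23}^2,\qquad h_{13}b_{14}b_{23}^2,\qquad h_{13}b_{13}b_{24}b_{23},\\
h_{23}b_{14}b_{13}b_{23},\qquad h_{24}b_{13}^2b_{23},\qquad h_{23}b_{13}^2b_{24}.
\end{gather*}
Consider the terms containing $b_{12}$ in their differentials. For the first three monomials these are nonzero, with exterior parts $h_{14}h_{23}$, $h_{13}h_{24}$ and $h_{13}h_{23}$. For the last three only $h_{23}h_{24}$ can occur. So a cocycle is a combination of the last three monomials. Up to sign, the coefficients of $h_{12}$ in their differentials are
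$$h_{23}(b_{24}b_{13}b_{23}+b_{14}b_{23}^2),\qquad 2h_{24}b_{13}b_{23}^2,\qquad 2h_{23}b_{13}b_{23}b_{24}.$$
These are linearly independent, so $d^{1,3}(241)=0$.
\end{proof}

\subsection{\bf Initial words:} The empty word has $K_{(k;)}=\F a_0^k$. The others are handled as follows.

\begin{prop}\label{P:initial} Let $\om=(k;n_0n_1\cdots)$ be a nonempty initial word.
\begin{itemize}
\item[(a)] Let $k=0$ and $n_0=1$, and let $\bar\om$ be the interior word with the same digits. Then $d^{i,j}(\bar\om)=d^{i,j}(\om)+d^{i+1,j-1}(\om)$. In particular, $P_{\bar\om}=(1+\tau)P_\om$.
\item[(b)] Let $(k,n_0)\neq(0,1)$ and $k+i\leq2$. Then
$$d^{i,j}(\om)=\begin{cases}1&\text{if } k=0,\ i=2,\ n_0=2,\ |\om|=j+3,\\ 1&\text{if } k=1,\ i=1,\ n_0=2,\ |\om|=j+2,\\0&\text{otherwise}.\end{cases}$$
\end{itemize}
\end{prop}

\begin{proof} (a) Place $\bar\om$ at position $1$. Each monomial of $K_{\bar\om}$ has exactly one factor $h_{1y}$ or $b_{1y}$. Those with a factor $h_{1y}$ span a subcomplex $K'\cong K_\om$. The map $\beta$ induces a bijection $K'\to K_{\bar\om}/K'$ and anticommutes with $d$. Hence $K_{\bar\om}=K'\oplus\beta K'$ as complexes.

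(b) If $i=0$, the coefficient of $h_{0y}$ in $d$ is $a_0\,\partial/\partial a_y$. As $k<p$, every cocycle is a multiple of $a_0^k$ and so has $n_0=0$.

If $k=0$, then $i\geq n_0\geq2$, so $i=n_0=2$. There are no coboundaries. The $h_{0y}$ span a copy of $V'$, and the cocycles are the invariants in $S^j\otimes\Lambda^2(V')$. In small weights, Lie algebra invariants and group invariants agree. By Lemma~\ref{L:inv}(c), the cocycles are the elements of $h_{01}h_{02}S^U$.

Let $k=i=1$, so that $n_0\leq2$. If $n_0=1$, then $K_\om$ is the cone of the isomorphism induced by $a_y\mapsto h_{0y}a_0$, and it is acyclic. If $n_0=2$, there are no coboundaries. The cocycles are the invariants in the kernel of $S^j\otimes V'\otimes V'\to S^j\otimes\Lambda^2(V')$. By Lemma~\ref{L:inv}(c), they are the elements of $a_1h_{01}S^U$.
\end{proof}

\section{The Adams lines}

\subsection{} We can now give the answer in closed form. The symbol $[\,\cdot\,]$ stands for $1$ if the enclosed condition holds and for $0$ otherwise.

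\begin{thm}\label{T:main} Let $s\leq6$ and let $p>s$ be an odd prime. Write
$$t=k+q\sum_{x\geq0}n_xp^x,\qquad 0\leq k<q,\quad 0\leq n_x<p.$$
Then $\dim\Ext^{s,t}_{\mathcal A}(\F_p,\F_p)$ is the coefficient of $\tau^s$ in $\prod_\om P_\om(\tau)$, where $\om$ runs over the initial word and the interior words of $(k;n_0,n_1,\dots)$. The terms of degree at most $s$ in $P_\om=\sum d^{i,j}(\om)\tau^{k+i+2j}$ are as follows.
\begin{itemize}
\item[(a)] $d^{i,0}(\om)=[\,z(\om)\text{ is an arrangement with $i$ inversions}\,]$.
\item[(b)] $d^{i,1}(\om)=0$ unless $i$ is the greatest length of a link of $z(\om)$. In that case it is the number of links if $z(\om)$ is an arrangement, and the remainder of that number modulo $2$ otherwise.
\item[(c)] If $\om$ is interior, then
\begin{align*}
d^{0,j}(\om)&=[\,|\om|=j\,],\\
d^{1,2}(\om)&=d^{2,1}(\om)-d^{3,0}(\om)+[\,|\om|=3\,],\\
d^{2,2}(\om)&=d^{3,1}(\om)-d^{4,0}(\om)+\delta(\om).
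\end{align*}
\item[(d)] If $\om$ is initial, then the terms with $j\geq2$ vanish, except that
\begin{align*}
d^{i,2}(\om)&=d^{i,2}(\bar\om)-d^{i+1,1}(\om)&&\text{if } k=0,\ n_0=1,\ i=1,2,\\
d^{2,2}(\om)&=[\,|\om|=5\,]&&\text{if } k=0,\ n_0=2,\\
d^{1,2}(\om)&=[\,|\om|=4\,]&&\text{if } k=1,\ n_0=2.
\end{align*}
\end{itemize}
\end{thm}

\begin{proof} The product formula follows from Proposition~\ref{P:compare}, Lemma~\ref{L:Lie} and (\ref{E:Kunneth}). Parts (a) and (b) are Theorem~\ref{T:j01}. A term with $j\geq2$ has degree at most $6$ only if $j=2$ and $k+i\leq2$, or $j=3$ and $k=i=0$. Part (c) follows from Propositions~\ref{P:Koszul} and \ref{P:13}. The latter is needed only for $s=6$, where $p\geq7$. Part (d) follows from Proposition~\ref{P:initial}, since $K^{0,j}_\om=0$ when $k=0$ and $n_0>0$.
\end{proof}

\begin{rem} Let $p\geq7$ and $t=q(p^x+3p^{x+1}+p^{x+2})$ with $x\geq1$. The only nonempty word is $131$, and
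$$P_{131}\equiv\tau^3+2\tau^4+\tau^5+\tau^6\pmod{\tau^7}.$$
Thus $\Ext^{s,t}$ has dimension $2,1,1$ for $s=4,5,6$. For $t=q(2p^x+p^{x+1}+2p^{x+2})$ the corresponding dimensions are $1,0,2$.
\end{rem}

\section{Appendix}

\subsection{} We list the $4$-line in full.

\begin{cor} Let $p\geq5$. Modulo $\tau^5$, the series $P_\om$ are given by the following tables, and they vanish for all words not listed.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|p{9.2cm}|l|}
\hline
Interior words & $P_\om$\\ \hline
$1$ & $\tau+\tau^2$\\
$12$, $21$ & $\tau^2+\tau^3$\\
$2$, $11$, $123$, $321$, $212$ & $\tau^3+\tau^4$\\
$22$, $131$ & $\tau^3+2\tau^4$\\
$13$, $31$, $112$, $121$, $211$ & $\tau^4$\\
$(*)$ $133$, $331$, $223$, $322$, $242$, $1234$, $4321$, $1241$, $1421$, $1312$, $2131$, $2123$, $3212$ & $\tau^4$\\
\hline\hline
Initial words & $P_\om$\\ \hline
$(k;)$ & $\tau^k$\\
$(0;1)$ & $\tau$\\
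$(0;12)$, $(0;21)$, $(1;2)$ & $\tau^2$\\
$(0;11)$, $(0;123)$, $(0;321)$, $(0;212)$, $(1;23)$, $(1;31)$, $(2;3)$ & $\tau^3$\\
$(0;22)$, $(0;131)$ & $\tau^3+\tau^4$\\
$(0;13)$, $(0;112)$, $(0;121)$, $(0;211)$, $(1;21)$ & $\tau^4$\\
$(0;\om)$ for $\om$ in $(*)$, $(1;33)$, $(1;234)$, $(1;241)$, $(1;312)$, $(1;421)$, $(2;34)$, $(2;41)$, $(3;4)$ & $\tau^4$\\
\hline
\end{tabular}
\end{center}
\end{cor}

\begin{proof} The terms with $j=0$ come from the arrangements with $k+\ell(z)\leq4$, through the formula $n_x=k+\sum_{y\leq x}(z_y-y)$. Those with at most three inversions are obtained from the list in the proof of Corollary~\ref{C:low} by replacing $0$ with $-k$. Row $(*)$ comes from the five permutations of four letters with four inversions and the eight Coxeter elements on five letters. The terms with $j=1$ are given by Corollary~\ref{C:low} and Proposition~\ref{P:initial}. The only terms with $j=2$ are $d^{0,2}=1$ for the interior words $2$ and $11$.
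\end{proof}

\begin{rem} In May's notation, our $h_{xy}$ and $b_{xy}$ are $h_{y-x,x}$ and $b_{y-x,x-1}$. The interior word $1$ accounts for the classical elements $h_x$ and $b_{x-1}$, and the leading terms for $21$ and $12$ account for $g_x$ and $k_x$. The four families studied in \cite{WWZ} belong to the words $4321$, $1234$, $3212$ and $242$.
\end{rem}

\begin{thebibliography}{WWZ}

\bibitem[Ada]{Ada} J. F. Adams, On the structure and applications of the Steenrod algebra, \emph{Comment. Math. Helv.} \textbf{32} (1958), 180--214.

\bibitem[Aik]{Aik} T. Aikawa, 3-dimensional cohomology of the mod $p$ Steenrod algebra, \emph{Math. Scand.} \textbf{47} (1980), 91--115.

\bibitem[And]{And} H. H. Andersen, Extensions of modules for algebraic groups, \emph{Amer. J. Math.} \textbf{106} (1984), 489--504.

\bibitem[AR]{AR} H. H. Andersen, T. Rian, $B$-cohomology, \emph{J. Pure Appl. Algebra} \textbf{209} (2007), 537--549.

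\bibitem[BNP]{BNP} C. P. Bendel, D. K. Nakano, C. Pillen, Third cohomology for Frobenius kernels and related structures, \emph{Proc. Sympos. Pure Math.} \textbf{92}, Amer. Math. Soc., 2016.

\bibitem[Car]{Car} H. Cartan, Notions d'alg\`ebre diff\'erentielle; application aux groupes de Lie et aux vari\'et\'es o\`u op\`ere un groupe de Lie, \emph{Colloque de Topologie}, Bruxelles, 1950, 15--27.

\bibitem[Che]{Che} T.-W. Chen, Determination of $\Ext^{5,*}_{\mathcal A}(\mathbb Z/2,\mathbb Z/2)$, \emph{Topology Appl.} \textbf{158} (2011), 660--689.

\bibitem[Dem]{Dem} M. Demazure, A very simple proof of Bott's theorem, \emph{Invent. Math.} \textbf{33} (1976), 271--272.

\bibitem[Jan]{Jan} J. C. Jantzen, \emph{Representations of Algebraic Groups}, second edition, Amer. Math. Soc., 2003.

\bibitem[Kos]{Kos} B. Kostant, Lie algebra cohomology and the generalized Borel--Weil theorem, \emph{Ann. of Math.} \textbf{74} (1961), 329--387.

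\bibitem[Lin]{Lin} W.-H. Lin, $\Ext_A^{4,*}(\mathbb Z/2,\mathbb Z/2)$ and $\Ext_A^{5,*}(\mathbb Z/2,\mathbb Z/2)$, \emph{Topology Appl.} \textbf{155} (2008), 459--496.

\bibitem[Liu]{Liu} A. Liulevicius, The factorization of cyclic reduced powers by secondary cohomology operations, \emph{Mem. Amer. Math. Soc.} \textbf{42} (1962).

\bibitem[May]{May} J. P. May, \emph{The cohomology of restricted Lie algebras and of Hopf algebras; application to the Steenrod algebra}, thesis, Princeton University, 1964.

\bibitem[Nak]{Nak} O. Nakamura, On the cohomology of the mod $p$ Steenrod algebra, \emph{Bull. Sci. Engrg. Div. Univ. Ryukyus} \textbf{18} (1975).

\bibitem[Rav]{Rav} D. C. Ravenel, \emph{Complex Cobordism and Stable Homotopy Groups of Spheres}, second edition, AMS Chelsea, 2004.

\bibitem[vdK]{vdK} W. van der Kallen, Cohomology with Grosshans graded coefficients, arXiv:math/0108066.

\bibitem[Wan]{Wan} J. S. P. Wang, On the cohomology of the mod-2 Steenrod algebra and the non-existence of elements of Hopf invariant one, \emph{Illinois J. Math.} \textbf{11} (1967), 480--490.

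\bibitem[WWZ]{WWZ} X. Wang, Y. Wang, Y. Zhang, Some nontrivial secondary Adams differentials on the fourth line, arXiv:2209.06586.

\bibitem[Yam]{Yam} A. Yamaguchi, On excess filtration on the Steenrod algebra, arXiv:0903.4711.

\end{thebibliography}

\end{document}
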